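\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{maintheorem}[para]{Main Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\HH{\mathbf{H}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title{Successive minima in $\MakeLowercase{k}$-free hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guzman and Shalen showed that a closed, orientable hyperbolic $3$-manifold with $k$-free fundamental group, $k\ge3$, has a point at which any collection of loops of length less than $\log(2k-1)$ generates a group of rank at most $k-3$. We give a short proof. Let $\lambda_j(P)$ be the least length bound that allows $j$ freely independent loops at $P$. Using Stokes' theorem and two classical facts about free groups, we find a point where $\lambda_{k-2}=\lambda_{k-1}=\lambda_k$. The result follows on applying the $\log(2k-1)$ Theorem at that point.
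\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a group is the least number of elements needed to generate it. A group is \emph{$k$-free} if any $k$ of its elements, not necessarily distinct, generate a free group. A manifold is \emph{$k$-free} if its fundamental group is.

For hyperbolic $3$-manifolds this algebraic condition has metric consequences. They come from the $\log(2k-1)$ Theorem, which says that $k$ loops at a common base point cannot all be shorter than $\log(2k-1)$ if they freely generate a free group. That theorem originates in work of Culler and Shalen \cite{Paradoxical} and of Anderson, Canary, Culler and Shalen \cite{ACCS}. Its general form is due to Agol, Culler and Shalen \cite{ACS}, and is stated as Theorem \ref{log} below.

Guzman and Shalen \cite{GS} used the $\log(2k-1)$ Theorem to establish the following result. The purpose of this paper is to give a simpler proof.

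\begin{maintheorem}[Guzman--Shalen]\label{main}
Let $k\ge3$ be an integer, and let $M$ be a closed, orientable, $k$-free hyperbolic $3$-manifold. There is a point $P\in M$ such that the set $S\subset\pi_1(M,P)$ of classes of loops of length less than $\log(2k-1)$ satisfies the following conditions.
\begin{enumerate}[\upshape(1)]
\item Every subset of $S$ generates a group of rank at most $k-3$.
\item Every collection of maximal cyclic subgroups of $\pi_1(M,P)$, each containing a non-trivial element of $S$, generates a group of rank at most $k-3$.
\end{enumerate}
\end{maintheorem}

Assertion (1) is \cite[Main Theorem 1.1]{GS}, and (2) is the form in which it is restated as \cite[Theorem 5.2]{GS}. Passing from elements to the maximal cyclic subgroups containing them can change the rank: consider $u^2,v^2,uv$ in the free group on $u$ and $v$. We therefore prove both assertions, for the same point $P$.

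The case $k=3$, which gives an embedded ball of radius $(\log5)/2$, goes back to \cite{ACCS}. The case $k=4$ is due to Culler and Shalen \cite[Theorem 1.4]{CS}, and a weaker form of the case $k=5$ is due to Guzman \cite{Guzman}.

The proof given here is organized around functions $\lambda_1\le\lambda_2\le\cdots$ on $M$, defined in Section \ref{prelim}. The number $\lambda_j(P)$ is the least $\ell$ for which there are $j$ freely independent loops at $P$ of length at most $\ell$. In Section \ref{splitting section} we show, by integrating the volume form, that a surface cannot split $M$ into two sides all of whose components carry free subgroups of $\pi_1(M)$. In Section \ref{gap section} we show that a compact connected submanifold does carry a free subgroup if, for some $j<k$, we have $\lambda_j<\lambda_{j+1}$ throughout it. Hence no surface can separate the closed set $\{\lambda_{k-2}=\lambda_{k-1}\}$ from the closed set $\{\lambda_{k-1}=\lambda_k\}$, and so these sets meet. At a common point $P$ we have
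\[
\lambda_{k-2}(P)=\lambda_k(P)\ge\log(2k-1),
\]
and in Section \ref{main section} we read off the Main Theorem from this inequality.

The proof in \cite{GS}, which develops the method of \cite{CS} and \cite{Guzman}, runs as follows. One covers $\HH^3$ by cylinders and forms the nerve. The Borsuk Nerve Theorem is applied to the nerve and to the links of certain simplices, to show that deleting a subcomplex leaves a contractible space. From this space one constructs a tree on which $\pi_1(M)$ acts. Results on local rank and on normalizers show that the vertex stabilizers are locally free, and an argument from $3$-manifold topology rules out such an action. The later refinement of the case $k=4$ in \cite{GS2} also uses a nerve and a tree. By comparing the $\lambda_j$ with one another, and not with a fixed threshold, we can work in $M$ itself and do without the cylinders, the nerve, the tree and the notion of local rank. Apart from the $\log(2k-1)$ Theorem, which all of these proofs take as given, we use only textbook facts.

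Several ideas are borrowed. The plan of obtaining a contradiction from two consecutive ranks, each of which yields free groups, comes from \cite{CS} and \cite{GS}. Dependence of an element on a subgroup is a notion of Rosenmann \cite{Ros}; for free groups, the facts about it in \ref{dependence} and \ref{rank} can be found in Rosenmann and Ventura \cite{RV}. The argument for Proposition \ref{rank} occurs within the proof of \cite[Lemma 4.2]{GS}, and a related closure operation in $k$-free groups is studied in \cite[Section 2]{GS2}. Lemma \ref{splitting} plays the role of \cite[Lemma 5.13]{CS}. It is an instance of a known type of obstruction to covering a manifold by sets with restricted fundamental groups (see \cite{GGH}), and we claim no novelty for its statement. Finally, the $\lambda_j$ imitate Minkowski's successive minima, and the use of topology to force successive minima to coincide has a precedent in McMullen's work on well-rounded lattices \cite{McMullen}.

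\section{Preliminaries}\label{prelim}

We use two classical facts about free groups \cite[Chapter I]{LS}: a subgroup of a free group is free, and $r$ elements that generate a free group of rank $r$ form a basis of it.

\begin{definitions}\label{dependence}
Let $\Gamma$ be a group. A tuple $A=(a_1,\dots,a_j)$ of elements of $\Gamma$, where $j\ge0$, is \emph{independent} if no non-empty reduced word in $j$ letters becomes trivial when $a_1,\dots,a_j$ are substituted for the letters. We write $\langle A\rangle$ for the subgroup generated by the entries of $A$.

An element $g\in\Gamma$ \emph{depends} on a subgroup $H\le\Gamma$ if the homomorphism $H*\langle t\rangle\to\Gamma$ that restricts to the inclusion on $H$ and sends $t$ to $g$ is not injective. Here $\langle t\rangle$ is infinite cyclic. We record three consequences of the definition.
\begin{enumerate}[(a)]
\item If $g$ depends on $H$, then it depends on every subgroup $H'\ge H$, since $H*\langle t\rangle$ embeds in $H'*\langle t\rangle$.
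\item If $A$ is independent, then $g$ depends on $\langle A\rangle$ if and only if the tuple $(A,g)$ is not independent.
\item If $1\ne h\in H$ and $h'=ghg^{-1}\in H$, then $g$ depends on $H$, since $tht^{-1}$ and $h'$ are distinct elements of $H*\langle t\rangle$ with the same image.
\end{enumerate}
\end{definitions}

\begin{proposition}\label{rank}
Let $H$ be a subgroup of rank less than $k$ in a $k$-free group $\Gamma$. Let $g_1,\dots,g_n\in\Gamma$, and suppose that each $g_i$ depends on $\langle H,g_1,\dots,g_{i-1}\rangle$. Then
\[
\rank\langle H,g_1,\dots,g_n\rangle\le\rank H.
\]
\end{proposition}

\begin{proof}
By induction it suffices to treat $n=1$. Set $r=\rank H$. Both $H$ and $\langle H,g_1\rangle$ have rank at most $r+1\le k$, so both are free. Let $A$ be a basis of $H$. If $\langle H,g_1\rangle$ had rank $r+1$, its generating tuple $(A,g_1)$ would be a basis, contrary to \ref{dependence}(b).
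\end{proof}

\begin{para}\label{minima}
From now on $M=\HH^3/\Gamma$ is a closed, oriented hyperbolic $3$-manifold, where $\Gamma\le\Isom_+(\HH^3)$ is the group of deck transformations. As $\Gamma$ is non-elementary, it contains free groups of all finite ranks. For $j\ge1$, a tuple $A=(a_1,\dots,a_j)$ in $\Gamma$, and a point $x\in\HH^3$, set
\[
|A|_x=\max_{1\le i\le j}d(x,a_ix).
\]
The \emph{$j$-th successive minimum} at $x$ is the real number
\[
\lambda_j(x)=\inf\{\,|A|_x : A\text{ is an independent $j$-tuple in }\Gamma\,\}.
\]
Each function $x\mapsto|A|_x$ is $2$-Lipschitz, and hence so is $\lambda_j$. Since $|gAg^{-1}|_{gx}=|A|_x$ for $g\in\Gamma$, the function $\lambda_j$ is $\Gamma$-invariant, and we also regard it as a continuous function on $M$. Deleting an entry of a tuple preserves independence, so $\lambda_j\le\lambda_{j+1}$.
\end{para}

\begin{definition}
A compact connected submanifold $Y$ of $M$, possibly with boundary, has \emph{free image} if the image of $\pi_1(Y)\to\pi_1(M)$ is a free group, possibly trivial.
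\end{definition}

\section{The Splitting Lemma}\label{splitting section}

\begin{lemma}\label{splitting}
Let $c$ be a regular value of a smooth function $f\colon M\to\mathbf{R}$. Then some component of $\{f\le c\}$ or of $\{f\ge c\}$ does not have free image.
\end{lemma}

\begin{proof}
Call these finitely many components the \emph{pieces}, and suppose that all of them have free image. Each component of the closed surface $f^{-1}(c)$ lies in a piece, so it too has free image.

If $Y$ is a piece or a component of $f^{-1}(c)$, let $p_Y\colon M_Y\to M$ be the covering corresponding to the image of $\pi_1(Y)$. The inclusion of $Y$ lifts to a $\pi_1$-surjective map $i_Y\colon Y\to M_Y$. The manifold $M_Y$ is aspherical and has free fundamental group, so it is homotopy equivalent to a graph. By de Rham's theorem, every closed form of degree $2$ or $3$ on $M_Y$ is exact.

Let $\omega$ be the volume form of $M$. For each piece $N$ choose a $2$-form $\eta_N$ on $M_N$ with $d\eta_N=p_N^*\omega$, and set $\alpha_N=i_N^*\eta_N$. Then $d\alpha_N=\omega|_N$, so Stokes' theorem gives
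\begin{equation}\label{stokes}
\vol M=\sum_N\int_{\partial N}\alpha_N.
\end{equation}

A component $\Sigma$ of $f^{-1}(c)$ lies in the boundaries of exactly two pieces $N$ and $N'$, which induce opposite orientations on it. Since $i_\Sigma$ is $\pi_1$-surjective, the lifting criterion and uniqueness of lifts give a smooth map $q\colon M_\Sigma\to M_N$ with $p_N\circ q=p_\Sigma$ and $q\circ i_\Sigma=i_N|_\Sigma$. Define $q'\colon M_\Sigma\to M_{N'}$ in the same way. The $2$-forms $q^*\eta_N$ and $(q')^*\eta_{N'}$ both have exterior derivative $p_\Sigma^*\omega$. Their difference is therefore closed, and hence exact. Pulling back by $i_\Sigma$, we find that $\alpha_N|_\Sigma-\alpha_{N'}|_\Sigma$ is exact, so the two contributions of $\Sigma$ to (\ref{stokes}) cancel. As this holds for every $\Sigma$, we obtain $\vol M=0$, a contradiction.
\end{proof}

\section{The Gap Lemma}\label{gap section}

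\begin{lemma}\label{gap}
Suppose that $M$ is $k$-free and that $1\le j<k$. If $\lambda_j<\lambda_{j+1}$ at every point of a compact connected submanifold $N$ of $M$, then $N$ has free image.
\end{lemma}

\begin{proof}
Let $\widetilde N$ be a component of the preimage of $N$ in $\HH^3$. Its stabilizer $G\le\Gamma$ is isomorphic to the image of $\pi_1(N)$ in $\pi_1(M)$. Since $N$ is compact, $G$ has a finite generating set $g_1,\dots,g_m$.

For each independent $j$-tuple $A$ in $\Gamma$, set
\[
U(A)=\{\,x\in\widetilde N : |A|_x<\lambda_{j+1}(x)\,\}.
\]
These sets are open in $\widetilde N$, and they cover it because $\lambda_j<\lambda_{j+1}$ on $\widetilde N$. We claim:
\begin{equation}\label{overlap}
\text{if $U(A)\cap U(B)\ne\emptyset$, then every entry $b$ of $B$ depends on $\langle A\rangle$.}
\end{equation}
Indeed, at a point $x$ of the intersection we have $|(A,b)|_x<\lambda_{j+1}(x)$. Thus the $(j+1)$-tuple $(A,b)$ is not independent, and \ref{dependence}(b) applies.

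Fix $A_0$ with $U(A_0)\ne\emptyset$. The sets $U(g_iA_0g_i^{-1})=g_iU(A_0)$ are also non-empty. In an open cover of a connected space, any two non-empty members are joined by a finite chain of members in which consecutive ones meet. Concatenating such chains, we obtain a sequence $A_0,A_1,\dots,A_n$ of independent $j$-tuples which includes every $g_iA_0g_i^{-1}$, and in which $U(A_{s-1})\cap U(A_s)\ne\emptyset$ for $s=1,\dots,n$.

Starting with $\langle A_0\rangle$, adjoin one at a time the entries of $A_1$, then those of $A_2,\dots,A_n$, and finally $g_1,\dots,g_m$. Each element depends on the group generated before it is adjoined. For the entries of the $A_s$ this follows from (\ref{overlap}) and \ref{dependence}(a). For $g_i$ it follows from \ref{dependence}(c): the first entry $a$ of $A_0$ is non-trivial, and the group already contains both $a$ and $g_iag_i^{-1}$. By Proposition \ref{rank}, the resulting group has rank at most $j<k$. It is therefore free, and so is its subgroup $G$.
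\end{proof}

\section{Proof of the Main Theorem}\label{main section}

We first state the $\log(2k-1)$ Theorem in the form that we need.

\begin{theorem}[{\cite[Theorem 4.1]{ACS}}]\label{log}
Let $k\ge2$, and let $a_1,\dots,a_k$ freely generate a discrete subgroup of $\Isom_+(\HH^3)$. Then $\max_i d(x,a_ix)\ge\log(2k-1)$ for every $x\in\HH^3$.
\end{theorem}

In our notation, this gives $\lambda_k\ge\log(2k-1)$ everywhere on $M$. The next result, whose proof does not use this inequality, supplies the point at which to apply it.

\begin{theorem}\label{coincide}
Let $k\ge3$, and let $M$ be a closed, orientable, $k$-free hyperbolic $3$-manifold. Then $\lambda_{k-2}(P)=\lambda_{k-1}(P)=\lambda_k(P)$ for some $P\in M$.
\end{theorem}

\begin{proof}
If not, the closed subsets $X_0=\{\lambda_{k-2}=\lambda_{k-1}\}$ and $X_1=\{\lambda_{k-1}=\lambda_k\}$ of $M$ are disjoint. Choose a smooth function $f$ on $M$ equal to $0$ on $X_0$ and to $1$ on $X_1$. By Sard's theorem it has a regular value $c\in(0,1)$. Then $\lambda_{k-1}<\lambda_k$ on $\{f\le c\}$, and $\lambda_{k-2}<\lambda_{k-1}$ on $\{f\ge c\}$. By Lemma \ref{gap}, applied with $j=k-1$ and with $j=k-2\ge1$, every component of either set has free image. This contradicts Lemma \ref{splitting}.
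\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Let $P$ be given by Theorem \ref{coincide}, and use a lift $x\in\HH^3$ of $P$ to identify $\pi_1(M,P)$ with $\Gamma$. Then $S$ is the finite set $\{g\in\Gamma : d(x,gx)<\log(2k-1)\}$. By Theorem \ref{log},
\[
\lambda_{k-2}(x)=\lambda_k(x)\ge\log(2k-1),
\]
so there is no independent $(k-2)$-tuple with entries in $S$. Replacing the entries of an independent tuple by positive powers preserves independence. Hence there is also no independent $(k-2)$-tuple with entries in
\[
R=\{\,g\in\Gamma : g^n\in S\text{ for some }n\ge1\,\}.
\]

Let $T$ be a finite subset of $R$, and let $A$ be a longest independent tuple, possibly empty, with entries in $T$. Its length is at most $k-3$. By \ref{dependence}(b), every element of $T$ depends on $\langle A\rangle$. Thus \ref{dependence}(a) and Proposition \ref{rank} give
\[
\rank\langle T\rangle\le\rank\langle A\rangle\le k-3.
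\]
Since $S\subset R$, this proves (1). A collection as in (2) is finite, because each non-trivial element of $\Gamma$ lies in only one maximal cyclic subgroup. Taking $T\subset R$ to consist of one generator of each member of the collection proves (2).
\end{proof}

\end{document}
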